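\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\LA}{\left\langle}
\newcommand{\RA}{\right\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newenvironment{pf}{\par\noindent{\bf Proof.}\ }{\hfill$\Box$\par\medskip}

\begin{document}
\title{An Elementary Proof of the Magnetization Jump\\ in the Farey Spin Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Contucci, Kleban and Knauf showed that the mean square magnetization of the
Farey spin chain tends to one for inverse temperatures $\beta>2$ and to zero
for $0\le\beta<2$. We give a short, self-contained proof. At high temperature,
a block spin flip and a telescoping sum replace the polymer expansion, the GKS
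inequality and the analyticity of the free energy.
\end{abstract}

\section{Introduction}
How much must one know about the interaction of a magnet to decide whether it
is magnetized? For the Farey spin chain, a few inequalities between
$2\times2$ matrices turn out to be enough.

One-dimensional ferromagnets with inverse square pair interaction have a
discontinuous magnetization, as predicted in \cite{Th} and proved in
\cite{ACCN}, but their jump stops short of saturation. For the Farey chain,
introduced in \cite{KO}, Contucci, Kleban and Knauf \cite{CKK} showed that the
jump is as large as possible. The mean magnetization $m_k$ of $k$ spins obeys
\begin{equation}\label{main}
\lim_{k\to\infty}\LA m_k^2\RA_k(\beta)=
\begin{cases}1,&\beta>2,\\ 0,&0\le\beta<2.\end{cases}
\end{equation}

The difficult case is $\beta<2$. In \cite{CKK} the trace is Fourier
transformed, conditionally on a string of equal spins. A polymer expansion then
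shows that the conditioned interaction is ferromagnetic, and the GKS inequality
yields a correlation estimate. The length of the string is controlled through
the analyticity of the free energy, imported from \cite{CK}. Later work uses
transfer operators to study spin expectations \cite{FK} and the effect of an
external field \cite{BFKP} for open versions of the chain. See also \cite{KS}
for the associated pressure function and \cite{MQ} for equilibrium measures of
the same pair of matrices.

The proof below uses none of these results. It rests on two observations.
First, for $\beta<2$ a fixed site is very likely to be near a domain wall.
Second, a block with a domain wall near each end can be flipped at an energy
cost independent of its length. If the chain were magnetized, then on most
length scales adjacent blocks would have almost the same non-zero
magnetization, and the flip rules this out.

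That a bounded energy cost excludes order in one dimension is a classical idea,
see Bricmont, Lebowitz and Pfister \cite{BLP}. Decoupling a matrix product at a
strictly positive factor is also standard (compare \cite{FL}), and our use of
the parallelogram law is in the spirit of the convexity proof of the mean
ergodic theorem \cite{Bi}. The contribution here is to combine them into a
finite volume inequality, {\em Proposition \ref{flip}}.

{\em Sections 2} and {\em 3} contain the model and the basic estimates.
{\em Section 4} recovers the free energy ({\em Theorem \ref{fe}}) and is not
needed afterwards. The two halves of (\ref{main}) are {\em Theorem \ref{low}}
in {\em Section 5} and {\em Theorem \ref{high}} in {\em Section 6}. As in
\cite{CKK}, nothing is claimed about the magnetization at $\beta=2$.

\section{The Model}
A configuration of $k$ spins is a word $w=w_1\cdots w_k$ of length $|w|=k$ in
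the letters
\[A:=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
  B:=\begin{pmatrix}1&1\\0&1\end{pmatrix}.\]
We use the same symbol for a word and for its matrix product, the empty word
giving the identity $I$. The {\em energy} of $w$ is $\ln\Tr w$. So for
$\beta\ge0$ the partition function and the Gibbs measure are
\[Z_k:=\sum_{|w|=k}(\Tr w)^{-\beta},\qquad \bP_k(w):=(\Tr w)^{-\beta}/Z_k,\]
and $\LA\cdot\RA_k$ denotes the expectation. The spin $s_i$ equals $+1$ if
$w_i=A$ and $-1$ if $w_i=B$, and the {\em mean magnetization} is
\[m_k:=\frac1k\sum_{i=1}^k s_i.\]
(In \cite{CKK} the sites are numbered from right to left, which does not affect
$m_k$.)

Let $\bar w$ be the word obtained from $w$ by exchanging $A$ and $B$, and let
$\|w\|$ be the sum of the four entries of $w$. We call a word {\em mixed} if it
contains both letters. Inequalities between matrices are meant entrywise, and
$J:=\mat1111$. We shall use the following properties.
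\begin{enumerate}
\item The matrix $\bar w$ is the conjugate of $w$ by $\mat0110$, so
$\Tr\bar w=\Tr w$ and $\|\bar w\|=\|w\|$. Thus $\bP_k$ is invariant under the
global spin flip. It is also invariant under cyclic shifts, as the trace is, so
we read sites modulo $k$.
\item Since all entries are non-negative, and $JuJ=\|u\|J$,
\begin{equation}\label{norm}
\begin{gathered}
\Tr u\le\|u\|=\Tr(Ju),\\
\|uv\|\le\|u\|\,\|v\|=\Tr(JuJv).
\end{gathered}
\end{equation}
\item Both letters lie between $I$ and $J$, and a mixed word contains a factor
$AB\ge J$ or $BA\ge J$. As $J^r=2^{r-1}J$,
\begin{equation}\label{mixed}
J\le x\le 2^rJ\qquad\text{for every mixed word $x$ of length $r$.}
\end{equation}
\end{enumerate}

\section{Comparison with an Open Chain}
Replacing the trace by the norm, we set
\[W_n:=\sum_{|w|=n}\|w\|^{-\beta}\qquad(n\ge0).\]
This is the grand canonical partition function of the number-theoretical spin
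chain of \cite{Kn}, which also serves for comparison in \cite{CKK}. By
(\ref{norm}),
\begin{equation}\label{super}
Z_k\ge W_k\ge W_nW_{k-n}\qquad(0\le n\le k).
\end{equation}
For a bound in the other direction we cut a word at its first domain wall. A
mixed word beginning with $A$ has a unique form $A^nBv$ with $n\ge1$. Since
$A^nB=\mat{1}{1}{n}{n+1}\ge J+\mat000n$ and $v\ge I$,
\begin{equation}\label{wall}
\Tr(A^nBv)\ge\|v\|+n.
\end{equation}
The two constant words have trace $2$. So by spin flip symmetry, for $k\ge1$,
\begin{equation}\label{upper}
Z_k\le 2^{1-\beta}+2\sum_{|v|\le k-2}\bigl(\|v\|+k-1-|v|\bigr)^{-\beta}.
\end{equation}

The critical value $\beta=2$ enters only through the next lemma.

\begin{lemma}\label{dich}
If $\beta>2$, then $\sum_n W_n<\infty$. If $0\le\beta<2$, then
$\sum_n 1/W_n<\infty$.
\end{lemma}
\begin{pf}
Attach to a word $w$ the pair $\binom pq:=w\binom11$, so that $\|w\|=p+q$. We
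have
\begin{equation}\label{euclid}
A\binom pq=\binom p{p+q},\qquad B\binom pq=\binom{p+q}q.
\end{equation}
These steps preserve coprimality. Every coprime pair of positive integers other
than $\binom11$ arises by exactly one such step from a pair with smaller sum.
So words correspond bijectively to coprime pairs, and for $\beta>2$
\[\sum_n W_n\le\sum_{p,q\ge1}(p+q)^{-\beta}<\infty.\]

Now let $0\le\beta<2$, and let $C$ be the set of words with $N<p,q\le2N$.
Discarding the pairs with a common divisor $d\ge2$, we find for large $N$
\[|C|\ge N^2-\sum_{d=2}^{2N}\Bigl(\frac Nd+1\Bigr)^2
\ge\Bigl(2-\frac{\pi^2}6\Bigr)N^2-O(N\ln N)\ge\frac{N^2}3.\]
Since $\|w\|\le4N$ on $C$, we can fix $N$ so that
\[c:=\sum_{w\in C}\|w\|^{-\beta}>1.\]
If $w\in C$ and $u$ is non-empty, then by (\ref{euclid}) the pair of $uw$ has
an entry larger than $2N$, so $uw\notin C$. Hence a concatenation of words from
$C$ determines its factors, which can be read off from the right. With $L$ the
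largest length of a word in $C$, (\ref{norm}) therefore gives
\[c^j\le\sum_{u_1,\dots,u_j\in C}\|u_1\cdots u_j\|^{-\beta}
\le\sum_{n=1}^{jL}W_n\qquad(j\ge1).\]
As $c^j>jL$ for large $j$, there is an $l\ge1$ with $W_l>1$. By (\ref{super}),
$W_{jl+i}\ge W_l^{\,j}W_i$ for $0\le i<l$, so $W_n$ grows exponentially.
\end{pf}
The bijection is Euclid's algorithm, in the form of the tree in \cite{CW}, and
the convergence for $\beta>2$ goes back to \cite{Kn}. The comparison of $c^j$
with $jL$ is Karush's device for proving the Kraft--McMillan inequality
\cite{Ka}.

\section{The Free Energy}
The canonical partition function of the number-theoretical spin chain is
$Z_k^C:=\sum_{|w|=k}p(w)^{-\beta}$, where $p(w)$ is the upper entry of
$w\binom11$; the recursion defining that chain is (\ref{euclid}). The following
result of \cite{KO,CKK} is a by-product of the above estimates.

\begin{theorem}\label{fe}
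For $\beta>0$ the limit $F(\beta):=-\lim_{k\to\infty}(k\beta)^{-1}\ln Z_k$
exists, and it is unchanged if $Z_k$ is replaced by $Z_k^C$. It is negative for
$\beta<2$ and zero for $\beta>2$.
\end{theorem}
\begin{pf}
By (\ref{super}) and Fekete's lemma, $W_n^{1/n}$ converges to
$\lambda:=\sup_{n\ge1}W_n^{1/n}$. From $(n+2)^{-\beta}\le W_n\le2^n$ we get
$1\le\lambda\le2$. By (\ref{euclid}), $Z^C_{k+1}=Z^C_k+W_k$. Thus
$Z_k^C=1+\sum_{n<k}W_n$ and $(Z_k^C)^{1/k}\to\lambda$. By (\ref{super}) and
(\ref{upper}), $W_k\le Z_k\le2Z_k^C$, so $Z_k^{1/k}\to\lambda$ as well. Lemma
\ref{dich} shows that $\lambda>1$ for $\beta<2$ and $\lambda=1$ for $\beta>2$.
\end{pf}
In particular $F$ is not analytic at $\beta=2$. That it has no other
singularity is a theorem of \cite{CK} on the number-theoretical chain. It is
quoted in \cite{CKK}, and we neither use nor reprove it.

\section{Low Temperature Magnetization}
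Below the critical temperature the two constant words carry all the weight.

\begin{theorem}\label{low}
If $\beta>2$, then $\lim_{k\to\infty}\LA m_k^2\RA_k=1$.
\end{theorem}
\begin{pf}
For each fixed word $v$, its term in (\ref{upper}) tends to zero as
$k\to\infty$. It is bounded by $\|v\|^{-\beta}$, which is summable over all
words by Lemma \ref{dich}. So the sum in (\ref{upper}) tends to zero by
dominated convergence. Since $m_k^2=1$ on $A^k$ and $B^k$, we obtain
$1\ge\LA m_k^2\RA_k\ge2^{1-\beta}/Z_k\to1$.
\end{pf}
This is a shortened form of the argument in \cite{CKK}.

\section{High Temperature Demagnetization}
Consider the probability
\[\rho_k(r):=\bP_k(s_1=\dots=s_r)\]
that $r$ given consecutive sites contain no domain wall. At every temperature
this quantity controls the magnetization.

\begin{propo}\label{flip}
For $\beta\ge0$ and integers $r,j\ge1$, $k\ge2^j+2r$,
\[\LA m_k^2\RA_k\le2\rho_k(r)+\frac{4^{\beta r}}{j}.\]
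\end{propo}
\begin{pf}
{\bf 1)} For $1\le n\le k$ set
\[X_n:=\frac{s_1+\dots+s_n}n,\qquad Y_n:=\frac{s_{n+1}+\dots+s_{2n}}n,\qquad
a_n:=\LA X_n^2\RA_k\in[0,1].\]
The average of the $k$ cyclic shifts of $X_n$ is $m_k$. So by convexity and
shift invariance
\begin{equation}\label{jensen}
\LA m_k^2\RA_k\le a_n.
\end{equation}
From now on let $2n\le2^j$. We have $X_{2n}=\frac12(X_n+Y_n)$ and
$\LA Y_n^2\RA_k=a_n$. For $D_n:=\frac12(X_n-Y_n)$ the parallelogram law gives
\begin{equation}\label{para}
\LA D_n^2\RA_k=a_n-a_{2n}.
\end{equation}

{\bf 2)} Let $u$ be the word on the sites $n+1,\dots,2n$, and let $x$ and $y$
be the words on the $r$ sites just before and just after it. These three arcs
are disjoint because $n+2r\le k$. So up to a cyclic shift the configuration
reads $xuyv$. Let $G$ be the event that $x$ and $y$ are both mixed. Its
complement has probability at most $2\rho_k(r)$. On $G$, by (\ref{mixed}) and
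(\ref{norm}),
\[\Tr(x\bar uyv)\le4^r\Tr(J\bar uJv)=4^r\Tr(JuJv)\le4^r\Tr(xuyv).\]
Thus the map $\Phi$ which replaces $u$ by $\bar u$ is a bijection of $G$ with
$\bP_k(w)\le4^{\beta r}\,\bP_k(\Phi w)$. It preserves $X_n$ and changes the
sign of $Y_n$, so $X_{2n}(w)=D_n(\Phi w)$. Hence
\[\sum_{w\in G}\bP_k(w)X_{2n}(w)^2
\le4^{\beta r}\sum_{w\in G}\bP_k(\Phi w)D_n(\Phi w)^2
\le4^{\beta r}\LA D_n^2\RA_k.\]

{\bf 3)} Using $X_{2n}^2\le1$ outside $G$, together with (\ref{jensen}) and
(\ref{para}), we get
\[\LA m_k^2\RA_k\le a_{2n}\le2\rho_k(r)+4^{\beta r}(a_n-a_{2n}).\]
Average this over the $j$ values $n=1,2,4,\dots,2^{j-1}$. The differences add
up to $a_1-a_{2^j}\le1$, which proves the claim.
\end{pf}

\begin{theorem}\label{high}
If $0\le\beta<2$, then $\lim_{k\to\infty}\LA m_k^2\RA_k=0$.
\end{theorem}
\begin{pf}
Let $k>r\ge1$. A word of length $k$ beginning with $A^r$ is either $A^k$ or of
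the form $A^{n-1}Bv$ with $r<n\le k$ and $|v|=k-n$. By spin flip symmetry,
(\ref{wall}) and (\ref{super}),
\[\rho_k(r)\le\frac2{Z_k}\Bigl(1+\sum_{n=r+1}^kW_{k-n}\Bigr)
\le\frac2{W_k}+\sum_{n=r+1}^k\frac2{W_n}\le4\sum_{n>r}\frac1{W_n}.\]
We insert this into Proposition \ref{flip}, and let first $k$ and then $j$ tend
to infinity:
\[\limsup_{k\to\infty}\LA m_k^2\RA_k\le8\sum_{n>r}\frac1{W_n}.\]
By Lemma \ref{dich} the right hand side tends to zero as $r\to\infty$.
\end{pf}

\end{document}
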